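# Time-optimal parallel acoustic control of photon-mediated qubit-qubit interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solid-state emitters in a common optical cavity form a compact quantum register, but their unequal frequencies keep their photon-mediated interactions off resonance. An acoustic tone can restore the resonance of one chosen pair. We determine how fast a single acoustic drive can perform iSWAP gates on $K$ pairs at once, and we construct the waveform. For incommensurate qubit frequencies and weak exchange $\mathcal J$, the shortest time is asymptotically $\sqrt{\pi K}/\mathcal J$ when the strain susceptibilities are equal and opposite. When they are randomly spread, it falls to $(\pi/2\mathcal J)\sqrt{K/\ln\Lambda}$, where $\Lambda$ is the modulation depth and $1\ll\ln\Lambda\ll K$. The matching lower bounds hold for every waveform, including those that route excitations through other qubits. The first time is less than half that of a multitone sideband drive, and the second improves on it by an unbounded factor. We also prove that the drive has small crosstalk once the inhomogeneous width exceeds $\mathcal J$ by a polynomial in the number of qubits.

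## I. Introduction

A node of a quantum network is most useful when it can operate on many of its qubits at once. Color centers in a nanophotonic cavity are attractive for this purpose. The cavity couples every emitter to every other, while spectral disorder keeps these couplings dormant until they are needed. It is difficult to give each emitter its own actuator inside such a cavity, so it matters how much one shared control field can do.

Neuman, Trusheim and Narang [1] showed that an acoustic tone at the detuning of two emitters activates their exchange interaction, with strength at most $0.58\,\mathcal J$. They suggested parallel operation, for example of pairs with equal detunings. For $K$ pairs with unrelated detunings, however, their scheme takes a time $1.72K\,(\pi/2\mathcal J)$.

Later work has optimized the modulation waveform of a single emitter [2]. In superconducting circuits, several exchange couplings have been activated together with one tone per coupling, at rates given by products of Bessel functions [3]. Simultaneous or multiplexed gates have also been studied with a shared coupler [4], a shared drive [5] and local drives on a common cavity [6]. Modulated fields can shape the distance dependence of spin interactions [7,8]. General bounds relate control time to the information in a pulse [9] and to the number of controls [10]. To our knowledge, none of these works determines the time needed for a layer of gates under one shared frequency modulation.

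Here we determine this time, including its leading constant. Our drive chooses, at every instant, the phase that best aligns all the selected pairs. We then bound the rate at which any drive can move excitations out of a set of qubits, and show that the two results meet.

Several ingredients come from other fields. Convex optimization of averaged Hamiltonians is standard [11]. For equal and opposite susceptibilities, our waveform has the known form of an optimal beam-splitting grating [12], and for one pair it is a serrodyne sawtooth [13]. The logarithmic gain has the same origin as the growth of random trigonometric polynomials [14] and selection gain in wireless channels [15]. Its proof adapts Shannon's random-coding argument [16].

Section II introduces the model, the attainable couplings and the speed limit. Section III gives the optimal gate times. The appendices contain the remaining proofs and the physical requirements. All results are analytical.

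## II. Model

### A. Full model

We consider $N$ two-level emitters coupled with strength $g$ to a cavity mode detuned by $\Delta$. One transducer excites a fixed strain profile, so the transition frequencies are

$$\tilde\omega_i(t)=\omega_0+\delta_i+s_i\dot F(t),\qquad |s_i|\le1,\quad |F(t)|\le\Lambda .\tag{1}$$

Here $s_i$ is the relative strain susceptibility of qubit $i$, including the local mode amplitude. A tone of frequency $M$ and amplitude $\mathcal D$ has $\Lambda=\mathcal D/M$. The simulations of Ref. [1] use $s_i=\pm1$ and $\Lambda\approx0.92$. We allow any Borel waveform $F$ and remove its jumps in Appendix D.

As in Ref. [1], eliminating the cavity leaves an exchange coupling $\mathcal J=g^2/\Delta$, which we take to be positive. In the interaction picture, with $\hbar=1$,

$$H(t)=\mathcal J\sum_{i\ne j}z_i\bar z_j\,\sigma_i^\dagger\sigma_j,\qquad z_i=e^{i[\delta_it+s_iF(t)]}.\tag{2}$$

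Our results concern this Hamiltonian. We assume that the differences $\delta_i-\delta_1$, $i\ge2$, are rationally independent. This holds with probability one for continuously distributed disorder.

The task is to apply iSWAP gates to the pairs $(2k-1,2k)$, $k=1,\dots,K$, and the identity to the remaining qubits. Let $U_0$ be this operation, up to single-qubit $z$ rotations. We measure the error of the evolution $U$ by

$$\mathcal E=2^{-N}\,\mathrm{tr}\,[(U-U_0)^\dagger(U-U_0)],$$

which bounds the process infidelity from above.

We define the optimal time $T_*$ in the secular limit used in Ref. [1]. That is, $\mathcal JT_*$ is the infimum of the values of $\mathcal JT$ for which $\mathcal E$ can be made to vanish as $\mathcal J\to0$, at fixed $\delta_i$, $s_i$ and $\Lambda$. The waveform may depend on $\mathcal J$ in any way. Limits of large $K$ and $\Lambda$ are taken afterwards.

### B. Analytical model

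#### 1. Attainable couplings

Pair $k$ has detuning $\nu_k=\delta_{2k-1}-\delta_{2k}$ and differential susceptibility $d_k=s_{2k-1}-s_{2k}$. We let the drive depend jointly on all $K$ beat phases:

$$F(t)=\Phi(\vartheta+\nu t).\tag{3}$$

The rule $\Phi$ maps the $K$-torus to $[-\Lambda,\Lambda]$, and $\vartheta$ is a vector of offsets. Appendix C shows that, in the secular limit and for suitable offsets, $H(t)$ acts as

$$\bar H=\mathcal J\sum_k\big(r_ke^{-i\vartheta_k}\sigma_{2k-1}^\dagger\sigma_{2k}+\mathrm{H.c.}\big),\qquad r_k=\big\langle e^{i[\theta_k+d_k\Phi(\theta)]}\big\rangle .\tag{4}$$

Angular brackets denote averages over independent uniform phases $\theta$. Every unselected coupling vanishes.

Let $\mathcal C$ be the set of vectors $r$ obtained from all rules. We use Aumann's theorem [17] for bounded, measurable, compact-valued maps from a nonatomic probability space to $\mathbb R^n$. The averages of all measurable selections form a compact convex set, whose support function is the average of the pointwise support functions.

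Thus $\mathcal C$ is compact and convex. Translating the argument of $\Phi$ rotates the phases of the $r_k$ independently, so $\mathcal C$ is fixed by its support function at weights $w_k\ge0$:

$$h(w)=\max_{r\in\mathcal C}\sum_kw_k|r_k|=\Big\langle\max_{|x|\le\Lambda}\sum_kw_k\cos(\theta_k+d_kx)\Big\rangle .\tag{5}$$

The vector $(c,\dots,c)$ with $c\ge0$ lies in $\mathcal C$ exactly when $c\sum_kw_k\le h(w)$ for all $w$. The largest common coupling, and the resulting gate time, therefore satisfy

$$r_*=\min_{w\ge0,\ \sum_kw_k=1}h(w),\qquad T_*\le\frac{\pi}{2\mathcal Jr_*}.\tag{6}$$

A rule that attains $r_*$ saturates Eq. (5) at the minimizing weights. With those weights and a suitable choice among ties, the drive is

$$F(t)\in\underset{|x|\le\Lambda}{\arg\max}\ \sum_kw_k\cos(\nu_kt+\vartheta_k+d_kx).\tag{7}$$

#### 2. Speed limit for an arbitrary drive

A drive need not have the form (3). It could vary slowly, use idle qubits as relays, or spread excitations over the register. We now derive a bound that covers all these strategies.

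In the one-excitation sector, $H$ is the matrix $\mathcal J(zz^\dagger-1)$. Let $u(t)$ be its propagator. Let $A=\{1,3,\dots,2K-1\}$, let $B$ contain the other qubits, and let $\Pi_A,\Pi_B$ be the corresponding projectors. Define

$$Q=u\Pi_Au^\dagger,\qquad p=\frac1K\,\mathrm{tr}(\Pi_BQ),\qquad X=iQ_{BA}.$$

The fraction $p$ starts at zero and must reach one. From $\dot Q=-i\mathcal J[zz^\dagger,Q]$,

$$K\dot p=\mathcal J\,Y_X,\qquad Y_X=2\,\mathrm{Re}\,(z_B^\dagger Xz_A).\tag{8}$$

Since $Q^2=Q$, we have $X^\dagger X=Q_{AA}(1-Q_{AA})$. The $K$ eigenvalues of $Q_{AA}$ lie in $[0,1]$ and have mean $1-p$. The operator and Frobenius norms of $X$ thus obey

$$\|X\|\le\tfrac12,\qquad\|X\|_F^2\le Kp(1-p).\tag{9}$$

Let $\Psi(X,\theta)$ be the maximum of $Y_X$ over $|x|\le\Lambda$ when $z_i=e^{i(\theta_i+s_ix)}$. Suppose that there are constants $a,b>0$ such that, for every $p$ and every $X$ obeying Eq. (9),

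$$\langle\Psi(X,\cdot)\rangle\le v(p)\equiv2a\sqrt{p(1-p)}+b.\tag{10}$$

We claim that

$$\mathcal JT_*\ge\int_0^1\frac{K\,dp}{v(p)}\ge\frac{\pi K}{2a}\Big[1-\frac ba\ln\Big(1+\frac ab\Big)\Big].\tag{11}$$

To prove this, set $f(p)=\int_0^pK\,dp'/v(p')$. For any waveform,

$$\frac{df}{dt}\le\mathcal J\,\frac{\Psi(X(t),\delta t)}{v(p(t))}.$$

The function $\Psi$ is continuous and depends only on phase differences. By Weyl's equidistribution theorem, its average over a time window of length $t_0$ tends to $\langle\Psi\rangle$ as $t_0\to\infty$. The convergence is uniform in the position of the window and, by compactness, in $X$.

Within one window, $X$ and $p$ change by $O(N\mathcal Jt_0)$. Since $v$ is continuous and positive, $f$ grows by at most $\mathcal Jt_0[1+o(1)]$ per window, where we first let $\mathcal J\to0$ and then $t_0\to\infty$. Summing over windows gives the first inequality in Eq. (11).

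For the second, put $p=\sin^2\alpha$. The integral becomes

$$\frac Ka\int_0^{\pi/2}\Big[1-\frac{b}{a\sin2\alpha+b}\Big]d\alpha .$$

The bound follows from symmetry about $\pi/4$ and from $\sin2\alpha\ge4\alpha/\pi$ on $[0,\pi/4]$.

## III. Optimal gate times

We use Sawa's inequality [18], which holds for all complex coefficients:

$$\Big\langle\Big|\sum_kc_ke^{i\theta_k}\Big|\Big\rangle\ge\frac{\sqrt\pi}{2}\|c\|_2 .\tag{12}$$

### A. Equal and opposite susceptibilities

We begin with the configuration of Ref. [1]: $s_{2k-1}=1$, $s_{2k}=-1$, and $s_i=\pm1$ for idle qubits. Let $W_K=\langle|\sum_{k=1}^Ke^{i\theta_k}|\rangle$.

**Result 1.** For every $K$ and every $\Lambda\ge\pi/2$,

$$\frac\pi2\sqrt K\le\mathcal JT_*\le\frac{\pi K}{2W_K}\le\sqrt{\pi K}.\tag{13}$$

Moreover, as $K\to\infty$,

$$\mathcal JT_*=\sqrt{\pi K}\,\big[1-O(K^{-1/4}\ln K)\big].\tag{14}$$

Here $d_k=2$, so $h(w)=\langle|\sum_kw_ke^{i\theta_k}|\rangle$. This function is convex and symmetric, and its minimum on the simplex lies at equal weights. Hence $r_*=W_K/K$, which is attained by

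$$F(t)=-\tfrac12\arg\sum_ke^{i(\nu_kt+\vartheta_k)}.\tag{15}$$

Equations (6) and (12) give the upper bounds.

For the lower bounds, note that rows of $X$ with $s_j=1$ contribute a term to $Y_X$ that is independent of $x$ and has zero mean. Let $X_-$ consist of the other rows, and let $S=z_B^\dagger X_-z_A$ at $x=0$. Then

$$\langle\Psi\rangle\le2\langle|S|\rangle\le2\|X\|_F.$$

Equation (11) with $a=\sqrt K$ and $b\to0$ completes Eq. (13). Appendix A proves the sharper estimate

$$\langle|S|\rangle\le\frac{\sqrt\pi}2\|X\|_F+(K/8)^{1/4}.\tag{16}$$

Taking $a=\sqrt{\pi K}/2$ and $b=2(K/8)^{1/4}$ in Eq. (11) gives Eq. (14).

The drive (15) is therefore within 13% of the speed limit for every $K$, and is asymptotically optimal. Table I compares it with sequential operation and with $K$ simultaneous tones of equal index $\xi$. The latter give the coupling $J_1(\xi)J_0(\xi)^{K-1}$ [3], whose maximum is asymptotically $(2eK)^{-1/2}$.

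**Table I.** Secular-limit duration of a layer, in units of $\pi/2\mathcal J$. We use $W_2=4/\pi$, $W_3\approx1.5746$ and $W_4\approx1.7991$ [19].

| $K$ | One tone at a time [1] | $K$ equal tones | Drive (15) | Lower bound |
|---|---|---|---|---|
| 1 | 1.72 | 1.72 | 1 | 1 |
| 2 | 3.44 | 2.95 | 1.57 | 1.41 |
| 3 | 5.16 | 3.77 | 1.91 | 1.73 |
| 4 | 6.87 | 4.43 | 2.22 | 2 |
| large | $1.72K$ | $2.33\sqrt K$ | $1.13\sqrt K$ | $1.13\sqrt K$ |

### B. Distributed susceptibilities

Emitters at different positions have different susceptibilities. Well-separated values of $F$ then produce different patterns of pair phases, and the drive (7) can pick the best pattern at each instant. The gain is governed by

$$\mathcal I(r)=\sup_{\lambda\ge0}\,[\lambda r-\ln I_0(\lambda)]=r^2+O(r^4),\qquad0\le r<1,$$

where $I_0$ is the modified Bessel function.

**Result 2.** For arbitrary susceptibilities, let $0<\epsilon<1/2$ and $\ell=\ln(2\lceil\Lambda/\epsilon\rceil)$. Then

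$$\mathcal JT_*\ge(1-2\epsilon)\Big[\frac\pi2\sqrt{\frac K\ell}-\frac\pi4\ln\Big(1+2\sqrt{\frac K\ell}\Big)\Big],\qquad r_*\le\frac{\mathcal I^{-1}(\ell/K)}{1-2\epsilon}.\tag{17}$$

If $\Lambda|d_k|\ge1$ for all $k$, then also $r_*\ge1/(2\sqrt{\pi K})$.

**Result 3.** Let $s_1,\dots,s_{2K}$ be independent, each uniform on an interval of fixed length $s_0$ within $[-1,1]$. Let $K,\Lambda\to\infty$ with $\ln\Lambda=O(K)$, and suppose that $\Lambda\min_k|d_k|\ge1$ with probability tending to one. Then, in probability,

$$r_*=[1+o(1)]\ \mathcal I^{-1}\Big(\frac{\ln\Lambda}K\Big).\tag{18}$$

If in addition $\ln\Lambda=o(K)$, then

$$\boxed{\,T_*=[1+o(1)]\,\frac{\pi}{2\mathcal J}\sqrt{\frac K{\ln\Lambda}}\,}\tag{19}$$

and this time is attained by the drive (7).

The condition on $d_k$ excludes pairs that the drive cannot modulate. It holds if the intervals of partner qubits are separated by a fixed gap, as for $[1/2,1]$ and $[-1,-1/2]$. It also holds for any intervals if $\Lambda/K\to\infty$, because $\Pr(\Lambda|d_k|<1)\le2/(s_0\Lambda)$.

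Appendix A proves Eq. (17). Appendix B proves the lower bounds on $r_*$ in Results 2 and 3. Choosing $\epsilon=1/\ln\Lambda$ gives $\ell=[1+o(1)]\ln\Lambda$, so the upper and lower bounds on $r_*$ agree. Equation (19) then follows from Eqs. (6) and (17) and from $\mathcal I^{-1}(y)\sim\sqrt y$ at small $y$.

One tone per pair cannot produce this gain. Suppose that $1\le|d_k|\le2$ and $F=\sum_l\xi_l\sin(\nu_lt)$. Pair $k$ then has coupling $|J_1(d_k\xi_k)|\prod_{l\ne k}|J_0(d_k\xi_l)|$. Choose the $k$ with the smallest $|\xi_k|$ and put $\xi=\min(|\xi_k|,1)$. Since $|J_0(y)|\le e^{-c\min(y^2,1)}$ for some $c>0$, this coupling is at most

$$\xi\,e^{-c(K-1)\xi^2}=O(K^{-1/2})$$

at any modulation depth. The drive (7) is faster by a factor of at least order $\sqrt{\ln\Lambda}$.

Equation (17) also limits the parallelism envisaged in Ref. [1]. With incommensurate frequencies and one strain profile, a layer time independent of $K$ requires a modulation depth exponential in $K$.

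## IV. Conclusions

We have found the asymptotically optimal time for a layer of exchange gates under one acoustic drive, for both equal and randomly distributed susceptibilities. One rule, Eq. (7), attains the optimum in both cases. Spread in the susceptibilities is a resource: it shortens the layer by a factor of order $\sqrt{\ln\Lambda}$, and no waveform can extract more. The same conclusions apply to Stark or flux modulation whenever Eq. (2) holds.

The lower bounds are proved in the secular limit, for incommensurate frequencies and without local control pulses. They do not cover engineered frequency combs or broadband traveling waves with emitter-dependent delays. When $\ln\Lambda$ is proportional to $K$, Eq. (18) is sharp among drives of the form (3), but we have not determined the constant in $T_*$. The logarithmic gain also requires a large peak strain, so the drive (15) is the more accessible experimental target.

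## Appendix A: Bounds on the transfer rate

**Proof of Eq. (16).** Fix $z_A$ and put $y=X_-z_A$. The identity $\int_0^\infty[1-J_0(t)]\,t^{-2}dt=1$ and the rotational invariance of $S$ give

$$\langle|S|\rangle_{z_B}=\int_0^\infty\Big[1-\prod_jJ_0(t|y_j|)\Big]\frac{dt}{t^2}.$$

Replacing each $J_0(x)$ by $e^{-x^2/4}$ turns the integral into $(\sqrt\pi/2)\|y\|_2$. Both functions exceed $1-x^2/4$ by an amount between $0$ and $x^4/32$. The two products thus differ by at most $\min(2,\,t^4\|y\|_4^4/32)$, which changes the integral by at most $(2\sqrt2/3)\|y\|_4\le\|y\|_4$.

Now average over $z_A$. We have $\langle\|y\|_2\rangle\le\|X\|_F$. If row $j$ has norm $\rho_j$, then $\rho_j\le1/2$ and $\langle|y_j|^4\rangle\le2\rho_j^4$. Hence $\langle\|y\|_4^4\rangle\le\|X\|_F^2/2\le K/8$, and Jensen's inequality gives Eq. (16).

**Maxima over the drive range.** Consider a uniformly bounded family of smooth random functions $Y(x)$ that contains $-Y$ and $Y'/2$ whenever it contains $Y$. Suppose that $\langle e^{\lambda Y(x)}\rangle\le e^{\psi(\lambda)}$ for all members and all $x$. Let $\mathcal M$ be the supremum of $\langle\max_{|x|\le\Lambda}|Y|\rangle$ over the family.

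A grid of $\lceil\Lambda/\epsilon\rceil$ points comes within $\epsilon$ of every $x$. By Jensen's inequality, the mean maximum of $|Y|$ on this grid is at most $[\ell+\psi(\lambda)]/\lambda$. Leaving the grid adds at most $\epsilon\max|Y'|$, whose mean is at most $2\epsilon\mathcal M$. Therefore

$$\mathcal M\le\frac{1}{1-2\epsilon}\,\inf_{\lambda>0}\frac{\ell+\psi(\lambda)}\lambda .\tag{A1}$$

**The bound on $r_*$.** Take $Y=\mathrm{Re}\sum_kw_ke^{i(\theta_k+d_kx)}$ with complex $|w_k|\le1$. This family qualifies because $|d_k|\le2$, and $\psi=K\ln I_0(\lambda)$. By Legendre duality [20], the infimum in Eq. (A1) is $K\mathcal I^{-1}(\ell/K)$. Since $Kr_*\le h(1,\dots,1)\le\mathcal M$, the second part of Eq. (17) follows.

**The bound on $T_*$.** Take the functions $Y_X$ with $X$ obeying Eq. (9) at fixed $p$. Differentiation replaces $X_{ji}$ by $i(s_i-s_j)X_{ji}$. This at most doubles both norms, so the family qualifies.

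Averaging over $z_B$ and using $I_0(2x)\le e^{x^2}$ gives

$$\langle e^{\lambda Y_X}\rangle\le\big\langle e^{\lambda^2\|Xz_A\|^2}\big\rangle .$$

Write $e^{\|y\|^2}=\mathbb E\,e^{2\mathrm{Re}\,\zeta^\dagger y}$, with $\zeta$ a standard complex Gaussian vector. Averaging over $z_A$ in the same way, and then over $\zeta$, yields

$$\big\langle e^{\lambda^2\|Xz_A\|^2}\big\rangle\le\frac1{\det(1-\lambda^2XX^\dagger)}\le\exp\frac{\lambda^2Kp(1-p)}{1-\lambda/2},\qquad0<\lambda<2.\tag{A2}$$

The first inequality holds for any matrix with $\lambda\|X\|<1$. Choosing $1/\lambda=1/2+\sqrt{Kp(1-p)/\ell}$ in Eq. (A1) gives

$$\langle\Psi\rangle\le\frac{2\sqrt{K\ell\,p(1-p)}+\ell/2}{1-2\epsilon}.$$

For $p=0$ or $1$ this is immediate, since $X=0$. Substitution into Eq. (11) proves the first part of Eq. (17).

**Several strain profiles.** With $m$ independent profiles, the grid has $\lceil\Lambda/\epsilon\rceil^m$ points and there are $m$ partial derivatives. Equation (17) then holds with $\ell=\ln2+m\ln\lceil\Lambda/\epsilon\rceil$ and with $1-2m\epsilon>0$ in place of $1-2\epsilon$. The case $m=2$ includes the general drive $\mathcal D_i\cos(Mt+\phi_i)$ of Ref. [1].

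## Appendix B: Lower bounds on the common coupling

Write $Y_w(x)=\sum_kw_k\cos(\theta_k+d_kx)$, and assume that $\Lambda|d_k|\ge1$ for all $k$.

**A bound for all susceptibilities.** Restricting the maximum in Eq. (5) to the two points $\pm x$ gives

$$h(w)\ge\Big\langle\Big|\sum_kw_k\sin(d_kx)\sin\theta_k\Big|\Big\rangle\ge\frac1{\sqrt\pi}\Big[\sum_kw_k^2\sin^2(d_kx)\Big]^{1/2}.$$

The second step uses Eq. (12) and the identity $\langle|\mathrm{Im}\,S|\rangle=(2/\pi)\langle|S|\rangle$ for rotationally invariant $S$. The mean of $\sin^2(d_kx)$ over $[0,\Lambda]$ is at least $1/4$, so a suitable $x$ gives

$$h(w)\ge\frac{\|w\|_2}{2\sqrt\pi}.\tag{B1}$$

On the simplex $\|w\|_2\ge K^{-1/2}$, which completes Result 2.

**Independent phase patterns.** Under the assumptions of Result 3, consider the drive values $x_j=2\pi j/s_0$ with integer $|j|\le s_0\Lambda/2\pi$. Let $n$ be their number, so that $L\equiv\ln n=\ln\Lambda+O(1)$.

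For $j\ne j'$, the angle $s_{2k-1}(x_j-x_{j'})$ is uniform modulo $2\pi$. Over random $\theta$ and $s$, the phase vectors $\theta+d\,x_j$ are therefore uniform and pairwise independent.

Fix a threshold $y>0$ and call $j$ *good* if $\sum_k\cos(\theta_k+d_kx_j)\ge y$. Let $P>0$ be the probability of this event, which does not depend on $s$ or $j$. Let $\mathcal N(\theta)$ be the number of good indices. Pairwise independence gives

$$\sigma^2\equiv\Big\langle\Big(1-\frac{\mathcal N}{nP}\Big)^2\Big\rangle,\qquad\mathbb E_s\,\sigma^2\le\frac1{nP}.\tag{B2}$$

**A bound for all weights at once.** Fix $s$ and any $w$ in the simplex. Let $V$ be the mean of $Y_w(x_j)$ over the good indices, with $V=Y_w(0)$ if there are none. Then $h(w)\ge\langle V\rangle$.

The threshold event is symmetric in the $K$ phases. Conditional on it, each cosine thus has mean at least $y/K$, so

$$\Big\langle\frac{\mathcal N}{nP}\,V\Big\rangle\ge\frac yK .$$

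The first inequality of Eq. (A2), applied to a single row, gives $\langle e^{Y_w^2/(2\|w\|_2^2)}\rangle\le2$. By Jensen's inequality,

$$\langle V^2\rangle\le\Big\langle\max_jY_w(x_j)^2\Big\rangle\le2\|w\|_2^2\ln2n .$$

The Cauchy–Schwarz inequality and Eq. (B1) now yield

$$h(w)\ge\frac yK-\sigma\|w\|_2\sqrt{2\ln2n}\ge\frac yK-\sigma\sqrt{8\pi\ln2n}\;h(w).$$

Since $\sigma$ does not depend on $w$,

$$r_*\ge\frac{y/K}{1+\sigma\sqrt{8\pi\ln2n}}.\tag{B3}$$

**Choice of threshold.** Define $\mu$ by $K\mathcal I(\mu)=L-L^{3/4}$, and let $\lambda$ be the maximizer in the definition of $\mathcal I(\mu)$. Because $L=O(K)$, $\mu$ stays bounded away from one. Both $\mu$ and $\lambda$ are then of order $\sqrt{L/K}$.

Tilt the distribution of each phase by $e^{\lambda\cos\theta_k}/I_0(\lambda)$. The sum of the cosines now has mean $K\mu$ and variance at most $K$. It lies within $\sqrt{2K}$ of its mean with probability at least $1/2$. Taking $y=K\mu-\sqrt{2K}$ and undoing the tilt gives

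$$P\ge\tfrac12\,e^{-K\mathcal I(\mu)-\lambda\sqrt{2K}},\qquad nP\ge e^{L^{3/4}-O(\sqrt L)}.$$

By Eq. (B2) and Markov's inequality, the denominator of Eq. (B3) tends to one in probability. The numerator is $\mu[1-O(L^{-1/2})]$. Finally, $\mathcal I^{-1}$ is increasing, concave and zero at the origin, so $\mu=[1+o(1)]\,\mathcal I^{-1}(\ln\Lambda/K)$. This proves the lower bound in Eq. (18).

## Appendix C: Accuracy of the secular approximation

The drive (3) contains all combination frequencies of the $\nu_k$, and some lie very close to unwanted resonances. We show that their total effect is small. The proof combines integration by parts [21] with averaging over random frequencies and initial phases, in the spirit of Ref. [22].

Let $\bar U(t)=e^{-i\bar Ht}$. We use normalized Schatten norms, $\|O\|_q^q=2^{-N}\mathrm{tr}|O|^q$, and choose $\vartheta$ uniformly at random.

Expand $e^{i(s_i-s_j)\Phi(\theta)}=\sum_{\mathbf n}c^{ij}_{\mathbf n}e^{i\mathbf n\cdot\theta}$, where $\sum_{\mathbf n}|c^{ij}_{\mathbf n}|^2=1$. The corresponding terms of $H$ oscillate at

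$$\Omega^{ij}_{\mathbf n}=\delta_i-\delta_j+\mathbf n\cdot\nu .$$

For $i<j$, this integer combination of the $\delta$'s vanishes identically only if $(i,j)$ is a selected pair $k$ and $\mathbf n=-\mathbf e_k$. These terms make up $\bar H$. A prime on a sum will exclude them.

For $\Gamma>0$, define

$$Z(t)=\int_0^\infty e^{-\Gamma t'}[H(t-t')-\bar H]\,dt',$$

so that $H-\bar H=\dot Z+\Gamma Z$. Orthogonality of the exchange operators and of the Fourier modes gives

$$R^2\equiv\mathbb E_\vartheta\|Z(t)\|_2^2=\frac{\mathcal J^2}2\sum_{i<j}{\sum_{\mathbf n}}'\frac{|c^{ij}_{\mathbf n}|^2}{\Gamma^2+(\Omega^{ij}_{\mathbf n})^2}.\tag{C1}$$

Integrating $\frac d{dt}(\bar U^\dagger U)=-i\bar U^\dagger(\dot Z+\Gamma Z)U$ by parts, we find

$$\|U-\bar U\|_2\le\|Z(0)\|_2+\|Z(T)\|_2+\int_0^T\big(\Gamma\|Z\|_2+\|\bar HZ\|_2+\|ZH\|_2\big)\,dt .$$

Any Hermitian sum of two-qubit operators obeys the hypercontractive inequality $\|O\|_4\le3\|O\|_2$ [23]. Both $\|H\|_2$ and $\|\bar H\|_2$ are at most $N\mathcal J/2$. By Hölder's inequality, the last two integrands sum to at most $9N\mathcal J\|Z\|_2$. Choosing $\Gamma=9N\mathcal J$ and applying Minkowski's inequality gives

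$$\mathbb E_\vartheta\|U-\bar U\|_2^2\le4(1+9N\mathcal JT)^2R^2 .\tag{C2}$$

For rationally independent frequency differences, every $\Omega^{ij}_{\mathbf n}$ in Eq. (C1) is nonzero. Dominated convergence then gives $R\to0$ as $\mathcal J\to0$. At fixed $\mathcal JT$, suitable offsets therefore make the error vanish, which proves Eq. (4).

For a quantitative bound, let the $\delta_i$ be independent, with probability densities at most $1/\delta_{\rm inh}$. Each $\Omega^{ij}_{\mathbf n}$ in Eq. (C1) then has density at most $1/\delta_{\rm inh}$ as well. The optimal rule depends only on $d$ and $\Lambda$, so its Fourier coefficients are independent of the $\delta_i$. Hence

$$\mathbb E\,R^2\le\frac{\pi N^2\mathcal J^2}{4\Gamma\delta_{\rm inh}}.$$

At $T=\pi/(2\mathcal Jr_*)$, $\bar U$ is the desired layer, and

$$\mathbb E\,\mathcal E\le\frac\pi9\,(1+9N\mathcal JT)^2\,\frac{N\mathcal J}{\delta_{\rm inh}}.\tag{C3}$$

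For the drives of Section III, $\mathcal JT=O(\sqrt N)$. The mean error of the entire layer, over all excitation sectors, is therefore $O(N^4\mathcal J/\delta_{\rm inh})$, uniformly in $\Lambda$. We do not claim that the power of $N$ is optimal.

## Appendix D: Peak strain and damping

**Finite peak strain.** The jumps of $F$ can be replaced by ramps. Divide time into slots of length $\tau$ centered at times $t_j$, with $2\pi/\tau$ rationally independent of the frequency differences. Use

$$F(t_j+t')=\chi(t')\,\Phi(\vartheta+\nu t_j),\qquad|t'|\le\tau/2 .$$

The trapezoid $\chi$ equals one on the central fraction $1-\eta$ of the slot and falls linearly to zero at its edges. Then $|\dot F|\le2\Lambda/(\eta\tau)$.

The couplings become

$$r_k=\frac1\tau\int_{-\tau/2}^{\tau/2}\big\langle e^{i[\theta_k+\nu_kt'+d_k\chi(t')\Phi(\theta)]}\big\rangle\,dt'.$$

By Aumann's theorem, they again form a compact, convex, phase-invariant set.

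Let $\nu_{\max}=\max_k|\nu_k|$ and assume that $\nu_{\max}\tau\le\pi$. The flat part of a slot multiplies $w_k$ by $\mathrm{sinc}[(1-\eta)\nu_k\tau/2]$. With the maximizing rule for these modified weights, it contributes at least $(1-\eta)\,\mathrm{sinc}(\nu_{\max}\tau/2)\,h(w)$ to the support function. At each point of a ramp, the averaged phase vector lies in $\mathcal C$, so the ramps contribute at least $-\eta h(w)$. A common coupling of

$$\big[(1-\eta)\,\mathrm{sinc}(\nu_{\max}\tau/2)-\eta\big]\,r_*$$

is therefore attainable whenever this number is positive. The argument through Eq. (C2) applies with the slot clock as one more angle, so the gate error still vanishes in the secular limit.

Taking $\tau\approx2\sqrt\eta/\nu_{\max}$ retains a fraction $1-3\eta$ of the optimal coupling. The peak frequency excursion is then about $\eta^{-3/2}\Lambda\nu_{\max}$. This excursion and the drive bandwidth must both remain small compared with $\Delta$ for Eq. (2) to describe the device.

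**Damping.** Suppose that each qubit decays independently at a rate $\gamma$. Since $H$ conserves the excitation number $\hat n$, the evolution without a decay event is exactly $e^{-\gamma\hat nT/2}U$. Each excitation survives the layer with probability $e^{-\gamma T}$. At fixed loss per excitation, the required ratio $\mathcal J/\gamma$ thus falls from order $K$ for sequential tones to order $\sqrt K$ or $\sqrt{K/\ln\Lambda}$. Cavity-induced decay and dephasing add further errors that we have not optimized.

## References

[1] T. Neuman, M. Trusheim and P. Narang, Phys. Rev. A **101**, 052342 (2020); arXiv:1912.06160.

[2] D. M. Lukin *et al.*, npj Quantum Inf. **6**, 80 (2020).

[3] J. Yang *et al.*, "Global parametric gates for multi-qubit entanglement," arXiv:2601.01826.

[4] V. Feulner *et al.*, "Quantum gates with parametrically driven multi-qubit couplers," arXiv:2606.14522.

[5] S. Geisert *et al.*, "Parametric two-qubit gates via Landau-Zener interference," arXiv:2609.15604.

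[6] E. Lupo, N. H. Le, E. Ginossar and M. Stern, arXiv:2611.12576.

[7] T. E. Lee, "Floquet engineering from long-range to short-range interactions," arXiv:1608.01326.

[8] A. Periwal *et al.*, Nature **600**, 630 (2021).

[9] S. Lloyd and S. Montangero, Phys. Rev. Lett. **113**, 010502 (2014).

[10] J. Lee, C. Arenz, H. Rabitz and B. Russell, arXiv:1803.00027.

[11] G. Bhole, T. Tsunoda, P. J. Leek and J. A. Jones, "Rescaling interactions for quantum control," arXiv:1911.04806.

[12] L. A. Romero and F. M. Dickey, J. Opt. Soc. Am. A **24**, 2280 (2007).

[13] R. C. Cumming, Proc. IRE **45**, 175 (1957).

[14] R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).

[15] P. Viswanath, D. N. C. Tse and R. Laroia, IEEE Trans. Inf. Theory **48**, 1277 (2002); K.-K. Wong *et al.*, arXiv:2005.13737.

[16] C. E. Shannon, IRE Natl. Conv. Rec. **7**, part 4, 142 (1959).

[17] R. J. Aumann, J. Math. Anal. Appl. **12**, 1 (1965).

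[18] J. Sawa, Studia Math. **81**, 107 (1985).

[19] J. M. Borwein, D. Nuyens, A. Straub and J. Wan, Ramanujan J. **26**, 109 (2011).

[20] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 2.

[21] D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022).

[22] J. Beck, J. Stat. Phys. **138**, 160 (2010).

[23] A. Montanaro and T. J. Osborne, "Quantum boolean functions," Chicago J. Theor. Comput. Sci. **2010**, Article 1.
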